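\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\hull}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Splitting of separatrices for arbitrary recurrent forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Duffing's equation $x''=q(t)x-x^3+f(t)$ has a transversal homoclinic orbit for every non-constant periodic, quasi-periodic or, more generally, recurrent pair of coefficients, as long as the saddle between the two wells exists. There is no small parameter, and no condition on the frequencies or on the shape of the forcing. For equations of pendulum type we obtain the same conclusion in an explicit range. We also show that $y''=(1+\mu\cos\omega t)\sin y$ has exactly two primary orbits from $0$ to $2\pi$, both transversal, for all $\omega>0$ and $0<|\mu|<1$. The proofs rest on the fact that the complex unstable manifold contains a holomorphic graph over a whole half-plane or strip.
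\end{abstract}

\section{Introduction}

Capi\'nski and Zgliczy\'nski \cite{CZ1,CZ2} showed how the `sufficiently small' perturbation of the Melnikov method \cite{Mel} can be replaced by an explicit interval of parameters. Their conditions are checked by a computer, for one system and one interval at a time. Here we ask how far the splitting really extends, for the two equations on which the Melnikov method is usually demonstrated. Our main result, Theorem \ref{th:duffing}, concerns Duffing's equation
\begin{equation}
x''=q(t)x-x^3+f(t). \label{eq:duffing}
\end{equation}
It says that whenever the saddle between the wells exists, and the coefficients are recurrent and not both constant, the saddle has a transversal homoclinic orbit. All continuous periodic and quasi-periodic functions are recurrent, so the result covers whiskered tori of any dimension and with any frequency vector. For instance, it applies to
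\begin{equation}
x''-x+x^3=\sum_{j=1}^d\gamma_j\cos\omega_jt,\qquad 0<\sum_{j=1}^d\frac{|\gamma_j|}{1+\omega_j^2}<\frac{2}{3\sqrt3}, \label{eq:range}
\end{equation}
for all distinct positive $\omega_j$. Theorem \ref{th:pendulum} is a counterpart for equations of pendulum type. For the parametrically forced pendulum, Theorem \ref{th:count} bounds the number of primary homoclinic orbits, counted with multiplicity. When the forcing is harmonic, this shows that the primary orbits themselves are transversal.

Earlier analytic results are mostly of two kinds. Those of the first kind need a limiting regime. Holmes \cite{Hol} treated (\ref{eq:duffing}) for small forcing of fixed frequency. For fast forcing the splitting is exponentially small \cite{HMS,DS,OSS,BFGS}. Its asymptotic formula contains a constant which has to be shown to be non-zero, and this is left open in \cite{BSM} for a parametric forcing as simple as $\cos2\tau+\cos3\tau-2\cos4\tau$. For fast quasi-periodic forcing one also imposes arithmetic conditions on the frequencies and lower bounds on the Fourier coefficients \cite{DGJS}. Results of the second kind are global, but conditional. Variational methods give chaos under a non-degeneracy hypothesis \cite{MNT,BS}, which in \cite{MNT} is just that the stable and unstable manifolds do not coincide. To our knowledge, such a hypothesis has not been verified for all forcings of (\ref{eq:duffing}).

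The closest unconditional statement is for maps. Ushiki \cite{Ush} deduced from Liouville's theorem that entire diffeomorphisms of the plane have no saddle connections. His argument does not apply to our equations, whose complex solutions blow up in finite time. We keep time real, let the position be complex, and write the invariant manifolds as graphs, as in the Hamilton--Jacobi approach \cite{Sau}. The new point is that for (\ref{eq:duffing}) these graphs extend over the whole upper half-plane, whatever the forcing. If the separatrices do not split, the graphs glue to a function with a pole at infinity, and its Laurent series forces the coefficients to be constant. The conditions which appear are those of the Painlev\'e test. To first order in a small parameter, links between branching of solutions and splitting are known \cite{Zig,GT}. Our method gives no estimate of the splitting angle, and the orbits in Theorems \ref{th:duffing} and \ref{th:pendulum} need not be primary.

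Section \ref{sec:prelim} collects the standard tools, and section \ref{sec:graphs} treats holomorphic graphs abstractly. The three theorems are proved in section \ref{sec:results}. In section \ref{sec:verif} we give explicit conditions under which their assumptions hold. We close in section \ref{sec:example} with the spin-orbit problem, for a range of parameters which includes those of the Moon.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Time is always real, and solutions are complex valued unless we say otherwise. We write
\[
\HH=\{Y\in\C:\Im Y>0\},\qquad \St=\{Y\in\C:|\Re Y|<\pi\}.
\]
The letter $C$ stands for positive constants, which may change from line to line. We study
\begin{equation}
y''=G(t,y), \label{eq:main}
\end{equation}
where either $G=Q(t)y+B(t)y^2-y^3$ or $G=a(t)\sin y+b(t)(\cos y-1)$. The coefficients are real, bounded and uniformly continuous. In both cases we put $Q=\partial_yG(\cdot,0)$ and assume that for some $c>0$
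\begin{equation}
\int_\R\left(|\varphi'|^2+Q|\varphi|^2\right)\ge c\int_\R|\varphi|^2\qquad\text{for all }\varphi\in H^1(\R). \label{eq:S}
\end{equation}

The \emph{hull} $\hull$ is the closure of the set of time translates of the coefficients, in the topology of locally uniform convergence. It is compact. We regard its elements as equations, and all of them satisfy (\ref{eq:S}). The coefficients are \emph{recurrent} if the translates of every element of $\hull$ are dense in $\hull$. In that case each element visits each non-empty open subset of $\hull$ at a relatively dense set of times. Almost periodic coefficients are recurrent.

\subsection{Stable and unstable manifolds}

By (\ref{eq:S}) the equation $\eta''=Q\eta$ has an exponential dichotomy \cite{Joh}. Its solutions $\eta_u$ and $\eta_s$, which decay at $-\infty$ and $+\infty$ respectively, have no zeros. We normalise them to equal $1$ at $t=0$. The Dirichlet Green function of any interval is bounded by $Ce^{-\gamma|t-s|}$, with $C,\gamma>0$ independent of the interval. The usual contraction argument gives the following forms of the stable manifold theorem.

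\begin{description}
\item[M1] The solutions which tend to $0$ as $t\to-\infty$ form a family $y^u(t,z)$, $z\in\C$. Where defined, it is holomorphic in $z$, real for real $z$, and continuous in the coefficients. As $t\to-\infty$ we have $y^u/\eta_u\to z$ and $(y^u/\eta_u)'\to0$, locally uniformly in $z$.

\item[M2] There is an $r>0$ such that for $|\alpha|\le r$ each half-line $(-\infty,t]$ carries a unique small solution with $y(t)=\alpha$. It decays exponentially, at a uniform rate. Its parameter $z$ and its velocity $p^u(t,\alpha)=y'(t)$ are holomorphic in $\alpha$. Every solution with $|y|\le r$ on $(-\infty,t]$ is of this kind.
\end{description}
Reversing time gives $y^s$ and $p^s$.
\begin{description}
\item[M3] For $|\alpha|,|\beta|\le r$ and $t_2-t_1\ge1$ there is a unique small solution on $[t_1,t_2]$ with $y(t_1)=\alpha$, $y(t_2)=\beta$. The functions
\[
E_1=y'(t_1)-p^s(t_1,\alpha),\qquad E_2=y'(t_2)-p^u(t_2,\beta)
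\]
are holomorphic in $(\alpha,\beta)$, and tend to $0$ uniformly as $t_2-t_1\to\infty$.
\end{description}

The points $(y(t),y'(t))$ of the two families form immersed analytic curves $W^u(t)$ and $W^s(t)$. A \emph{homoclinic solution} is a non-zero real solution which tends to $0$ at both ends. For the pendulum this is understood modulo $2\pi$. Its \emph{multiplicity} $k\in\{1,2,\dots,\infty\}$ is the order of vanishing of the distance between the arcs of $W^u(t)$ and $W^s(t)$ which pass through it. This number does not depend on $t$. The solution is \emph{transversal} if $k=1$. If $k=\infty$, the two arcs coincide, and so do their complexifications.

\subsection{Intersections of odd multiplicity}

For periodic coefficients the next lemma is due to Conley, see \cite{CR}. We give a proof which works in the recurrent case.

\begin{lemma}\label{lem:odd}
Let the coefficients be recurrent. If some equation in $\hull$ has a homoclinic solution of finite odd multiplicity, then every equation in $\hull$ has a transversal one.
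\end{lemma}

\begin{proof}
Let $k$ be the least odd multiplicity which occurs in $\hull$, attained by a solution $y_0$ of an equation $h$. Suppose that $k\ge3$. Take $L$ such that $|y_0|<r$ for $|t|\ge L$, and put $\alpha_0=y_0(L)$, $\beta_0=y_0(-L)$. Both are non-zero by M2. The manifolds are tangent along $y_0$, so the arcs of $W^u(L)$ and $W^s(-L)$ through $y_0$ are graphs of functions
\[
p^s(L,\alpha)+(\alpha-\alpha_0)^kg(\alpha),\qquad p^u(-L,\beta)+(\beta-\beta_0)^k\tilde g(\beta).
\]
We fix small closed discs around $\alpha_0$ and $\beta_0$, not containing $0$, on which $g$ and $\tilde g$ have no zeros.

Choose $\tau_n\to+\infty$ such that the translates of $h$ by $\tau_n$ tend to $h$. Then $W^s(\tau_n-L)$ contains a graph whose difference from $p^u(\tau_n-L,\cdot)$ tends to $(\beta-\beta_0)^k\tilde g$. This difference has $k$ zeros near $\beta_0$. At least one is real and of odd order, and it gives a homoclinic solution. By the choice of $k$, the difference has the form $(\beta-\beta_n)^k\tilde g_n$, with real $\beta_n\to\beta_0$ and $\tilde g_n\to\tilde g$.

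The solution given by M3 on $[L,\tau_n-L]$ extends to a homoclinic one if $\alpha,\beta$ are real and
\begin{equation}
(\alpha-\alpha_0)^k=E_1/g,\qquad(\beta-\beta_n)^k=E_2/\tilde g_n. \label{eq:match}
\end{equation}
For large $n$ the function $E_1$ has no zeros on the product of the discs, since $E_1=0$ would make $\beta$ exponentially small. The same holds for $E_2$. The right-hand sides of (\ref{eq:match}) therefore have holomorphic $k$-th roots, which are real at real points and tend to $0$ uniformly. After taking these roots, the system has a non-degenerate real solution near $(\alpha_0,\beta_0)$. The roots do not vanish, so it is also a non-degenerate solution of (\ref{eq:match}). This means that the homoclinic solution is transversal, which contradicts $k\ge3$.

Hence $k=1$. The set of equations with a transversal homoclinic solution is non-empty, open and invariant under translations, so it is all of $\hull$.
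\end{proof}

\section{Invariant manifolds as holomorphic graphs}\label{sec:graphs}

By an \emph{invariant graph} we mean a $C^1$ function $P(t,Y)$ on an open subset of $\R\times\C$, holomorphic in $Y$, such that
\begin{equation}
\partial_tP+P\,\partial_YP=G(t,Y). \label{eq:burgers}
\end{equation}

Let $D$ be $\HH$ or $\St$. Let $\Omega_t$ be the set of $z$ for which $y^u(s,z)$ is defined and lies in $D$ for all $s\le t$. By M1 this set is open. (If $D=\HH$, its points have $\Im z>0$.) We say that \emph{$W^u$ is a graph over $D$} if for every $t$ the map $z\mapsto y^u(t,z)$ is a bijection of $\Omega_t$ onto $D$. We then define $P^u(t,Y)=y'(t)$, where $y$ is the solution which corresponds to $Y$. The function $P^s$ is defined in the same way, by solutions which stay in $D$ on $[t,\infty)$.

\begin{lemma}\label{lem:extend}
If $W^u$ is a graph over $D$, then $P^u$ is an invariant graph on $\R\times D$. Suppose in addition that $z_0\in\overline{\Omega_{t_0}}$, that $y^u(s,z_0)\in D$ for $s<t_0$, and that at time $t_0$ this solution meets $\partial D$ transversally at a point $Y_0$. Then $P^u$ extends as an invariant graph to a neighbourhood of $(t_0,Y_0)$.
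\end{lemma}

\begin{proof}
An injective holomorphic map has non-zero derivative, so $P^u$ is $C^1$ and holomorphic in $Y$ by the implicit function theorem. Differentiating $y'(t)=P^u(t,y(t))$ gives (\ref{eq:burgers}).

For $z$ near $z_0$ the solution stays in $D$ until it leaves it transversally, at a time near $t_0$. So for $(t,z)$ near $(t_0,z_0)$ we have $z\in\Omega_t$ if and only if $y^u(t,z)\in D$. The function $y^u(t_0,\cdot)$ is not constant near $z_0$, because $z_0\in\overline{\Omega_{t_0}}$. If $z_0$ were its critical point, then points of $D$ near $Y_0$ would have two preimages in $\Omega_{t_0}$. Hence $\partial_zy^u(t_0,z_0)\ne0$, and the implicit function theorem applies again.
\end{proof}

The proof also shows that, among equations for which $W^u$ is a graph over $D$, the extension depends continuously on the coefficients.

\begin{lemma}\label{lem:two}
Let $\Gamma\subset\C$ be a line or an open ray, and let $P_1,P_2$ be invariant graphs on a neighbourhood of $\R\times\Gamma$. Near each point $(t_0,Y_0)$ of $\R\times\Gamma$,
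\begin{equation}
(P_1-P_2)(t,Y)=g(t,Y)\,(P_1-P_2)\big(t_0,\Xi(t,Y)\big), \label{eq:transport}
\end{equation}
where $g$ is continuous and has no zeros, $\Xi$ is $C^1$, $\Xi(t_0,Y)=Y$ and $\partial_t\Xi(t_0,Y)=-P_1(t_0,Y)$. If at one time $P_1=P_2$ on a segment of $\Gamma$, then $P_1=P_2$ on $\R\times\Gamma$.
\end{lemma}

\begin{proof}
Solve $y'=P_1(s,y)$ with $y(t)=Y$, and put $\Xi(t,Y)=y(t_0)$. By (\ref{eq:burgers}), along this curve $(P_1-P_2)'=-\partial_YP_2\,(P_1-P_2)$. This gives (\ref{eq:transport}). The set of times at which $P_1=P_2$ on $\Gamma$ is closed, and it is open by (\ref{eq:transport}) and the identity theorem.
\end{proof}

\section{Splitting results}\label{sec:results}

We first treat Duffing's equation, where no assumption on the size of the forcing is needed. We then turn to the pendulum, and finally count its primary orbits.

\subsection{Duffing's equation: a graph over the half-plane}

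A bounded real solution $x_0$ of (\ref{eq:duffing}) is called a \emph{saddle} if $Q=q-3x_0^2$ satisfies (\ref{eq:S}). The model is $x_0=0$ for $q=1$, $f=0$. Given a saddle, $y=x-x_0$ solves (\ref{eq:main}) with
\[
G=Qy+By^2-y^3,\qquad B=-3x_0.
\]
Consider the divided difference of $G$,
\[
K(\alpha,\beta)=Q+B(\alpha+\beta)-(\alpha^2+\alpha\beta+\beta^2).
\]
The whole subsection rests on the identity
\begin{equation}
2\Re K(\alpha,\beta)=K(\alpha,\bar\alpha)+K(\beta,\bar\beta)+|\alpha-\bar\beta|^2. \label{eq:identity}
\end{equation}

For a solution $y$ put $V_y=K(y,\bar y)$. This is a real function of time, and $\Im y$ solves $v''=V_yv$. If $y$ is real, the latter is its variational equation. We call $y$ \emph{admissible} on an interval $I$ if
\[
\int_I\left(|\varphi'|^2+V_y|\varphi|^2\right)\ge0
\]
for all $\varphi\in H_0^1(I)$ with bounded support. This property passes to locally uniform limits. It holds whenever $v''=V_yv$ has a real solution with no zeros inside $I$, since for $\varphi$ supported in the interior the integral equals $\int v^2|(\varphi/v)'|^2$. In particular, solutions which stay in $\HH$ are admissible.

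\begin{lemma}\label{lem:ineq}
Let $y_1,y_2$ be admissible on $(-\infty,t]$ and let $d=y_1-y_2$. If $\chi$ is a real Lipschitz function with bounded support and $\chi(t)d(t)=0$, then
\begin{equation}
\int\chi^2|d|^2|y_1-\bar y_2|^2\le2\int\chi'^2|d|^2. \label{eq:ineq1}
\end{equation}
For $y_1=y$ and $y_2=0$ this improves to
\begin{equation}
\int\chi^2|y|^2\left(c+|y|^2\right)\le2\int\chi'^2|y|^2. \label{eq:ineq2}
\end{equation}
\end{lemma}

\begin{proof}
Multiply $d''=K(y_1,y_2)d$ by $\chi^2\bar d$, integrate by parts and take real parts. With $\varphi=\chi d$ we get
\[
\int\left(|\varphi'|^2+\Re K(y_1,y_2)|\varphi|^2\right)=\int\chi'^2|d|^2.
\]
Now use (\ref{eq:identity}) and admissibility. For $y_2=0$ use also (\ref{eq:S}).
\end{proof}

\begin{lemma}\label{lem:bounds}
There are $C,\gamma,\rho>0$, the same for all equations in $\hull$, such that every solution which is admissible on $(-\infty,t]$ has the following properties.
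\begin{enumerate}
\item[(a)] $|y(s)|+|y'(s)|\le Ce^{-\gamma(t-s)}$ for $s\le t-1$.
\item[(b)] $|y(s)|+|y'(s)|^{1/2}\le C(1+|y(t)|)$ for $s\le t$.
\item[(c)] If $y$ is real, then $|y(t)|\le\rho$.
\item[(d)] Any admissible solution with the same value at $t$ equals $y$ or $\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=(1+|y|^4+|y'|^2)^{1/4}$. We start with an interior bound of Keller--Osserman type. Fix $s<t$ and let $l=\frac12\min(1,t-s)$. Let $\psi$ equal $1$ on $[s-l,s+l]$ and fall linearly to $0$ at $s\pm2l$. From (\ref{eq:ineq2}) with $\chi=\psi^2$ and the Cauchy--Schwarz inequality,
\[
\int\psi^4|y|^4\le64\int\psi'^4=128\,l^{-3}.
\]
Thus $\tilde y(\sigma)=l\,y(s+l\sigma)$ is bounded in $L^4(-1,1)$. Since $|\tilde y''|\le C(1+|\tilde y|^3)$, it is bounded in $C^1$. This gives
\begin{equation}
A(s)\le C/\min(1,t-s). \label{eq:KO}
\end{equation}

(a) By (\ref{eq:KO}) we may assume $s\le t-3$. Let $\gamma^2=c/4$. Take $\chi(\sigma)=e^{-\gamma|\sigma-s|}$ for $\sigma\le t-2$, and cut it off linearly on $[t-2,t-1]$. This weight is allowed in (\ref{eq:ineq2}) by approximation, since $y$ is bounded. We obtain
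\[
c\int\chi^2|y|^2\le\frac c2\int\chi^2|y|^2+Ce^{-2\gamma(t-s)}.
\]
As $|y''|\le C|y|$ on $[s-1,s+1]$, the claim follows.

(b) The equation gives $|(A^4)'|\le CA^5$, that is, $|(1/A)'|\le C$. Together with (\ref{eq:KO}) this yields
\begin{equation}
A(s)\le\frac{C}{A(t)^{-1}+t-s}\qquad\text{for }t-1\le s\le t. \label{eq:A}
\end{equation}
The function $E=\frac12y'^2+\frac14y^4$ satisfies $|E'|=|y'(Qy+By^2)|\le CA^4$. Integrating over $[t-1,t]$ we get $|E(t)|\le CA(t)^3$. Hence
\[
A(t)^4\le1+\tfrac32|y(t)|^4+CA(t)^3,
\]
so $A(t)\le C(1+|y(t)|)$. Now apply (\ref{eq:KO}) and (\ref{eq:A}).

(c) For real $y$ we have $A(t)^4-1\le4E(t)\le CA(t)^3$.

(d) By (a) we may let $\chi$ tend to $1$ in (\ref{eq:ineq1}). We get $|y_1-y_2||y_1-\bar y_2|\equiv0$. One of the factors vanishes on an interval, and hence everywhere.
\end{proof}

\begin{remark}\label{rem:unique}
The saddle is unique. Indeed, the difference of two saddles is admissible on $\R$, and it vanishes by (a) with $t\to\infty$. The same holds for every equation in the hull of $(q,f)$. The hull of $(q,f,x_0)$ therefore projects homeomorphically onto the hull of $(q,f)$. If $(q,f)$ is recurrent or periodic, then so is $(Q,B)$.
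\end{remark}

\begin{lemma}\label{lem:halfplane}
For every $t$ and every $Y\in\overline\HH$ there is exactly one admissible solution on $(-\infty,t]$ with $\Im y\ge0$ and $y(t)=Y$. This solution and its parameter $z$ depend continuously on $t$, on $Y$ and on the equation in $\hull$. The manifold $W^u$ is a graph over $\HH$, and $P^u$ is continuous up to the real axis, with
\begin{equation}
|P^u(t,Y)|\le C(1+|Y|^2). \label{eq:growth}
\end{equation}
If $Y$ is real and the solution is not, then $P^u$ extends as an invariant graph to a neighbourhood of $(t,Y)$. This is the case for all real $Y$ with $|Y|>\rho$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:bounds}(d). So the holomorphic map $z\mapsto y^u(t,z)$ is injective on $\Omega_t$, and its image is open. By M1 the set $\Omega_t$ contains $i\varepsilon$ for small $\varepsilon>0$.

Let points $Y_n$ of the image tend to $Y\in\overline\HH$. By (a), (b) and M2, a subsequence of the corresponding solutions converges, together with the parameters $z$. The limit is admissible, $\Im y\ge0$ and $y(t)=Y$. Since $\Im y$ solves a linear equation, either it vanishes identically or its zeros are simple. In the second case it is positive on $(-\infty,t)$. Thus the image is closed in $\HH$, so it equals $\HH$, and the solution exists for all $Y\in\overline\HH$.

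The same compactness, with uniqueness, gives continuity. The bound (\ref{eq:growth}) is (b). If $Y$ is real and $y$ is not, then $\Im y'(t)<0$, and Lemma \ref{lem:extend} applies. The last claim is (c).
\end{proof}

Reversing time, we obtain the same statements for $W^s$ and $P^s$.

\subsection{Duffing's equation: transversal homoclinic orbits}

We find a homoclinic solution of least action, and show that it either has odd multiplicity or glues the two graphs along a ray. The first lemma says that there are no real admissible solutions beyond a fold of $W^u$.

\begin{lemma}\label{lem:fold}
Let $y_*=y^u(\cdot,z_*)$ be positive on $(-\infty,t]$. Suppose that $\eta=\partial_zy^u(\cdot,z_*)$ is positive on $(-\infty,t)$ and that $\eta(t)=0$. Then no real solution which is admissible on $(-\infty,t]$ has $y(t)>y_*(t)$.
\end{lemma}

\begin{proof}
Suppose that $y$ is such a solution. The solution $y_*$ is admissible as well. By Lemma \ref{lem:bounds}(d), applied on each $(-\infty,s]$, the difference $d=y-y_*$ is positive on $(-\infty,t]$. With $V=V_{y_*}$ and $\beta=\frac12\partial_y^2G(\cdot,y_*)$, Taylor's formula at $y_*$ gives
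\[
y_*''=Vy_*-\beta y_*^2-y_*^3,\qquad d''=Vd+\beta d^2-d^3.
\]
The function $h=y_*d/(y_*+d)$ is concave in $(y_*,d)$. Hence
\[
h''\le\frac{d^2y_*''+y_*^2d''}{(y_*+d)^2}=Vh-\frac{y_*^2d^2}{y_*+d}<Vh.
\]
So $h'\eta-h\eta'$ is decreasing, and it tends to $0$ at $-\infty$. But its value at $t$ is $-h(t)\eta'(t)>0$.
\end{proof}

The existence part of the next lemma is a standard variational argument, compare \cite{Rab}.

\begin{lemma}\label{lem:ground}
Some equation in $\hull$ has a positive homoclinic solution $y_*=y^u(\cdot,z_*)$ for which one of the following holds.
\begin{enumerate}
\item[(i)] Its multiplicity is finite and odd.
\item[(ii)] Its multiplicity is infinite, and $\eta=\partial_zy^u(\cdot,z_*)$ has exactly one zero on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:S}), $\|y\|^2=\int(y'^2+Qy^2)$ defines a norm equivalent to that of the real space $H^1(\R)$. With $y_+=\max(y,0)$, consider
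\[
J(y)=\frac12\|y\|^2-\int\Big(\frac B3y_+^3+\frac14y_+^4\Big),\qquad\mathcal N=\{y\ne0:J'(y)y=0\}.
\]
If $y_+\ne0$, the ray $\{sy:s>0\}$ meets the Nehari manifold $\mathcal N$ exactly once, at the maximum of $J$ on the ray. On $\mathcal N$ we have
\begin{equation}
J(y)=\frac16\|y\|^2+\frac1{12}\int y_+^4,\qquad J''(y)(y,y)=-\|y\|^2-\int y_+^4. \label{eq:nehari}
\end{equation}
Also $\max y\ge1/C$ on $\mathcal N$, because there $\|y\|^2=\int(By_+^3+y_+^4)$.

Let $J_0$ be the infimum of $J$ on $\mathcal N$, taken over all equations in $\hull$. Choose a minimising sequence of equations and of functions $y_n$. It is bounded in $H^1$. By Ekeland's principle we may assume that the differentials of the functionals at $y_n$ tend to $0$. Here the second formula in (\ref{eq:nehari}) shows that the Lagrange multipliers tend to $0$. We translate so that $y_n(0)\ge1/C$. Along a subsequence the equations converge, and $y_n$ tends weakly to a non-zero critical point $y_*$ of the limiting functional. Testing with $\min(y_*,0)$ gives $y_*\ge0$, and hence $y_*>0$. The first formula in (\ref{eq:nehari}) is lower semi-continuous under this convergence, so $J(y_*)=J_0$.

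Suppose that $y_*$ has finite even multiplicity $k$. Choose $t_1$ with $\eta(t_1)\ne0$. The arcs of $W^u(t_1)$ and $W^s(t_1)$ through $y_*$ are then graphs of functions $p_1,p_2$ of $\varepsilon=Y-y_*(t_1)$, and $p_1-p_2$ vanishes to order $k$. Let $y_\varepsilon$ be the positive function made of the corresponding unstable solution for $t\le t_1$ and stable solution for $t\ge t_1$. Then $J'(y_\varepsilon)\varphi=(p_1-p_2)\varphi(t_1)$. Therefore
\[
J(y_\varepsilon)=J_0+\kappa\varepsilon^{k+1}+O(\varepsilon^{k+2})\quad\text{with }\kappa\ne0,\qquad J'(y_\varepsilon)y_\varepsilon=O(\varepsilon^k).
\]
By (\ref{eq:nehari}), $\max_{s>0}J(sy_\varepsilon)=J(y_\varepsilon)+O(\varepsilon^{2k})$. Since $k+1$ is odd and smaller than $2k$, this maximum is less than $J_0$ for small $\varepsilon$ of one sign, which is impossible.

Suppose finally that $k=\infty$. Then $\eta$ is an eigenfunction of $-d^2/dt^2+V_{y_*}$ with eigenvalue $0$. The essential spectrum of this operator lies in $[c,\infty)$. Its form $J''(y_*)$ is negative at $y_*$ and non-negative on the tangent hyperplane of $\mathcal N$. So $0$ is the second eigenvalue, and $\eta$ has exactly one zero by Sturm's oscillation theorem.
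\end{proof}

\begin{lemma}\label{lem:glue}
In case (ii) of Lemma \ref{lem:ground}, the equation in question satisfies
\begin{equation}
P^u(t,Y)=\overline{P^s(t,Y)} \label{eq:glue}
\end{equation}
for all $t\in\R$ and all real $Y>\rho$.
\end{lemma}

\begin{proof}
Let $t_0$ be the zero of $\eta$, and let $Y_*=y_*(t_0)$. Then $y_*$ is admissible on both sides of $t_0$. For $Y>Y_*$ let $y=y^u(\cdot,z)$ be the solution from Lemma \ref{lem:halfplane} with $y(t_0)=Y$. By Lemma \ref{lem:fold} it is not real, so $P^u(t_0,\cdot)$ is analytic on $(Y_*,\infty)$. Reversing time gives the same for $P^s(t_0,\cdot)$.

As $Y\to Y_*$ we have $z\to z_*$. The multiplicity is infinite, so for $Y$ close to $Y_*$ the solution $y$ belongs also to the complex stable manifold, and it is uniformly close to $y_*$ on $\R$. The function $v=\Im y/\Im z$ solves $v''=V_yv$, decays at both ends, and tends to $\eta$ in $C^1_{\mathrm{loc}}$. There is an $L$, independent of $Y$, such that $|V_y-Q|<c$ for $|t|\ge L$. By (\ref{eq:S}), $v$ has no zeros there. Hence for $Y$ close to $Y_*$ it has exactly one zero. This zero is $t_0$, because $Y$ is real.

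Thus $\Im\bar y>0$ on $(t_0,\infty)$, and $\bar y$ is the solution which defines $P^s(t_0,Y)$. This proves (\ref{eq:glue}) at $t=t_0$ for $Y$ slightly larger than $Y_*$, and by analyticity for all $Y>Y_*$. It remains to apply Lemma \ref{lem:two} to $P^u(t,Y)$ and $\overline{P^s(t,\bar Y)}$, with $\Gamma=(\rho,\infty)$.
\end{proof}

\begin{theorem}\label{th:duffing}
Let the pair $(q,f)$ be recurrent and not constant. If equation (\ref{eq:duffing}) has a saddle, then this saddle has a transversal homoclinic solution.
\end{theorem}

\begin{proof}
Suppose that it has none. By Remark \ref{rem:unique} and Lemma \ref{lem:odd}, case (ii) of Lemma \ref{lem:ground} holds. So one equation in $\hull$ satisfies (\ref{eq:glue}) for all $t$ and all $Y>\rho$. Its translates are dense, so by the continuity in Lemma \ref{lem:halfplane} the same is true of every equation in $\hull$. The substitution $y\mapsto-\bar y$ preserves $\HH$ and only changes the sign of $B$. The same argument therefore gives (\ref{eq:glue}) for $Y<-\rho$.

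Define $F(t,Y)$ as $P^u(t,Y)$ for $\Im Y\ge0$ and as $\overline{P^s(t,\bar Y)}$ for $\Im Y<0$. By (\ref{eq:glue}) this is an invariant graph on $\{|Y|>\rho\}$. We return to the variable $X=Y+x_0(t)$. For large $|X|$ the function $\Phi=F+x_0'$ satisfies
\[
\partial_t\Phi+\partial_X\big(\tfrac12\Phi^2\big)=-X^3+qX+f.
\]
By (\ref{eq:growth}) it has a Laurent series $\Phi=\sum_{j\le2}c_j(t)X^j$, with $C^1$ coefficients. Comparing the powers $X^3,X^2,X,1,X^{-1}$ we obtain
\begin{gather*}
2c_2^2=-1,\qquad c_2'+3c_2c_1=0,\qquad c_1'+2c_2c_0+c_1^2=q,\\
c_0'+c_2c_{-1}+c_1c_0=f,\qquad c_{-1}'=0.
\end{gather*}
Hence $c_2$ is an imaginary constant, $c_1=0$, the function $q=2c_2c_0$ is $C^1$, and
\[
f-\frac{q'}{2c_2}=c_2c_{-1}=\mathrm{const}.
\]
The real part shows that $f$ is constant. The imaginary part shows that $q'$ is constant, and since $q$ is bounded, $q$ is constant. This contradicts the assumption.
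\end{proof}

\begin{remark}
In the periodic case it follows that the period map has a horseshoe, positive topological entropy and no non-constant analytic first integral \cite{Mos}. For symbolic dynamics in the almost periodic case see \cite{PS}. If $q,f$ are given by smooth functions on $\mathbb T^d$ along a dense linear flow, the saddles form a normally hyperbolic torus in $\R^2\times\mathbb T^d$. Its stable and unstable manifolds have dimension $d+1$, and they intersect transversally over every point of $\mathbb T^d$.
\end{remark}

\subsection{Equations of pendulum type}

The deviation $y$ from a given real solution of $x''=a_1(t)\sin x+a_2(t)\cos x+f(t)$ satisfies an equation of the form
\begin{equation}
y''=a(t)\sin y+b(t)(\cos y-1). \label{eq:pendulum}
\end{equation}
We assume one of the following two conditions. Each implies (\ref{eq:S}) and passes to the hull.
\begin{description}
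\item[P1] $b=0$, the function $a$ is bounded and Lipschitz, and $\inf a>0$.
\item[P2] For some constant $\lambda>0$ we have $|a+ib-\lambda|\le\lambda/4$ on $\R$.
\end{description}
We introduce the variables
\[
\zeta=\tan\frac y4,\qquad R=\frac{y'}{2\sin(y/2)}.
\]
The first maps $\St$ conformally onto the unit disc. Equation (\ref{eq:pendulum}) becomes
\begin{equation}
\zeta'=R\zeta,\qquad R'=(a-R^2)\cos\frac y2-b\sin\frac y2. \label{eq:riccati}
\end{equation}

\begin{lemma}\label{lem:trap}
There is a $\delta>0$, depending only on the constants in P1 or P2, such that every solution $y^u(\cdot,z)$ with $z\ne0$ satisfies
\[
y\ne0,\qquad\Re R\ge\delta,\qquad|R|\le1/\delta
\]
until it first leaves $\St$.
\end{lemma}

\begin{proof}
The function $\eta_u'/\eta_u$ is a positive bounded solution of $m'=a-m^2$ on $\R$, so it lies between $\inf\sqrt a$ and $\sup\sqrt a$. By M1, $R-\eta_u'/\eta_u\to0$ at $-\infty$. While $R$ is bounded, $\zeta$ cannot vanish. So we only need to bound $R$. Write $y=U+iv$.

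Assume P1. Put $\ell=\log a$ and $Z=(R-\sqrt a)/(R+\sqrt a)$. Then
\[
Z'=-2\sqrt a\,Z\cos\frac y2-\frac{\ell'}4(1-Z^2).
\]
For $w=|Z|<1$ this gives
\[
w'\le-2\sqrt a\,w\cos\frac U2+\frac{|\ell'|}4(1-w^2).
\]
While $|U|\le\pi/2$, it follows that $w$ stays below a constant $w_0<1$. Since $U''=a\sin U\cosh v$, the function $|U|$ is convex and non-decreasing, and $U'^2\ge2(1-\cos U)\inf a$. So the time spent in $\pi/2\le|U|<\pi$ is bounded. During this time $\operatorname{artanh}w$ grows at a bounded rate. Hence $w$ stays away from $1$, which is the claim.

Assume P2, and rescale time so that $\lambda=1$. Put $d=|R-1|$, $\xi=\cos(U/2)$ and $H=\cosh(v/2)$. We have $\Re\cos(y/2)=\xi H$, and $|\cos(y/2+\theta)|\le H$ for all real $\theta$. From (\ref{eq:riccati}) and $y'=2R\sin(y/2)$ we obtain
\[
d'\le\Big(-2\xi d+d^2+\frac14\Big)H,\qquad\xi'\le(\xi^2-1+d)H.
\]
Near $-\infty$ we have $d(2+4\xi)<1$, because $6(1-\sqrt3/2)<1$. Suppose that this product reaches $1$ for the first time while $y\in\St$. At that moment $\kappa=1+2\xi>1$ and $d=1/(2\kappa)$, so
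\[
\frac1H\big(\log[d(2+4\xi)]\big)'\le-2\xi+d+\frac1{4d}+4d(\xi^2-1+d)=\frac{1-\kappa}{\kappa^2}<0.
\]
This is impossible. Hence $|R-1|<1/2$.
\end{proof}

\begin{lemma}\label{lem:strip}
The manifolds $W^u$ and $W^s$ are graphs over $\St$. The functions $P^u,P^s$ extend as invariant graphs to a neighbourhood of $\R\times\overline\St$. On $\R\times\overline\St$ both are bounded in modulus by $2|\sin(Y/2)|/\delta$. For real $v$,
\begin{equation}
\Re P^u(t,\pi+iv)\ge2\delta,\qquad\Re P^s(t,-\pi+iv)\ge2\delta. \label{eq:exit}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trap}, for $z\in\Omega_t$ and $s\le t$ we have
\begin{equation}
|\zeta(s)|\le e^{-\delta(t-s)}|\zeta(t)|. \label{eq:contract}
\end{equation}
Consider a sequence of such solutions whose values at $t$ tend to $Y\in\overline\St$. Their velocities at $t$ are bounded. By (\ref{eq:contract}) and M2 a subsequence converges, together with the parameters $z$, to a solution which lies in $\St$ for $s<t$.

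Taking $Y\in\St$ we see that $z\mapsto y^u(t,z)$ is a proper holomorphic map from $\Omega_t$ to $\St$. The only preimage of $0$ is $z=0$, and it is simple. So the map is a bijection. If $Y=\pm\pi+iv$, then $y'(t)=\pm2R\cosh(v/2)$. The exit is thus transversal, and Lemma \ref{lem:extend} applies. The bounds come from Lemma \ref{lem:trap}. For $W^s$ we reverse time.
\end{proof}

The splitting of the upper and the lower separatrix is measured by
\[
\Delta_\pm(t,v)=P^u(t,\pm\pi+iv)-P^s(t,\mp\pi+iv).
\]
Lemma \ref{lem:two} applies to $P^u(t,Y)$ and $P^s(t,Y\mp2\pi)$ on the line $\Re Y=\pm\pi$.

\begin{theorem}\label{th:pendulum}
Let $(a,b)$ be recurrent and not constant, let $b$ have mean zero, and assume P1 or P2. Then (\ref{eq:pendulum}) has a transversal homoclinic solution on the cylinder.
\end{theorem}

\begin{proof}
Suppose first that $\Delta_+\equiv\Delta_-\equiv0$. Then $P^u(t,Y)$ on $\overline\St$ and $P^s(t,Y-2\pi)$ on $\overline\St+2\pi$ glue to an entire function of period $4\pi$. Its quotient by $2\sin(Y/2)$ is bounded, so by Liouville's theorem it is a function $R(t)$ of time alone. Equation (\ref{eq:burgers}) reads
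\[
2R'\sin(Y/2)+R^2\sin Y=a\sin Y+b(\cos Y-1).
\]
Hence $R'=0$, $a=R^2$ and $b=0$, contrary to the assumption.

We may assume that $\Delta=\Delta_+\not\equiv0$, replacing $y$ by $-y$ if necessary. By Lemma \ref{lem:two}, $\Delta(t,\cdot)\not\equiv0$ for every $t$. Each zero of $\Delta(\cdot,0)$ therefore gives a homoclinic solution of finite multiplicity. By (\ref{eq:transport}) and (\ref{eq:exit}), this multiplicity is the order of the zero. In view of Lemma \ref{lem:odd}, it is enough to show that $\Delta(\cdot,0)$ changes sign. From (\ref{eq:burgers}),
\[
\frac d{dt}\Big(\int_0^\pi P^u\,dY+\int_{-\pi}^0P^s\,dY\Big)=-\frac12\Delta(t,0)\big(P^u(t,\pi)+P^s(t,-\pi)\big)-2\pi b(t).
\]
The integrals are bounded and $b$ has mean zero, so the first term on the right has mean zero. This term is a continuous function on $\hull$, evaluated along the translates of our equation, and it is not identically zero. By recurrence it must change sign. By (\ref{eq:exit}), so does $\Delta(\cdot,0)$.
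\end{proof}

\subsection{The number of primary orbits}

We now consider $y''=a(t)\sin y$, with positive $a$ of period $T$. A \emph{primary orbit} is an increasing solution from $0$ to $2\pi$, taken modulo time translations by multiples of $T$. Primary orbits correspond to the zeros of $\Delta(\cdot,0)$ on $\R/T\mathbb Z$, where $\Delta=\Delta_+$. As in \cite{CZ2} we use the Brouwer degree. We apply it to the complex zeros, which all have local degrees of the same sign, so that it gives an upper bound.

\begin{theorem}\label{th:count}
Let $a>0$ be periodic and of class $C^3$. Suppose that $(\log a)''$ has exactly $N$ zeros in a period and changes sign at each of them. Then there are at least two primary orbits, and the sum of the multiplicities of all primary orbits is at most $N$.
\end{theorem}

\begin{proof}
The equation is invariant under $y\mapsto-y$. So the proof of Theorem \ref{th:pendulum} shows that $\Delta(t,\cdot)\not\equiv0$ for all $t$, and that $\Delta(\cdot,0)$ changes sign. This gives two primary orbits. We prove the upper bound in four steps.

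\emph{Step 1. Reduction to a winding number.} At $t=t_0$ the map $(t,v)\mapsto\Xi(t,\pi+iv)$ from (\ref{eq:transport}) has Jacobian $-\Re P^u<0$. Hence the zeros of $\Delta$ on $\R/T\mathbb Z\times\R$ are isolated, and the local degree at each is minus the order of vanishing of $\Delta(t_0,\cdot)$. Moreover $\Delta(t,-v)=\overline{\Delta(t,v)}$. It is therefore enough to show that for all large $v$ the loop $\Delta(\cdot,v)$ avoids $0$ and winds around it at most $N/2$ times in either direction. Local degrees are stable, so it is also enough to show this for a sequence of coefficients which tend to $a$ in $C^1$.

\emph{Step 2. An exact formula.} Fix $t$ and $v>0$. Let $y(s)$ be the solution which defines $P^u(t,\pi+iv)$ for $s<t$, and the one which defines $P^s(t,-\pi+iv)$ for $s>t$. The graphs are real over the real axis, so $\Im y>0$ throughout. With $\ell=\log a$ put
\[
E=\frac14y'^2-a\sin^2\frac y2+\frac i2\ell'y'.
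\]
From $2\sin^2(y/2)=1-e^{iy}+i\sin y$ we get $E'=\frac i2\ell''y'-\frac12a'(1-e^{iy})$. The jump of $E$ is
\[
M(t,v):=E(t-)-E(t+)=\frac14\Delta(t,v)\,\big(y'(t-)+y'(t+)+2i\ell'(t)\big).
\]
By (\ref{eq:exit}) the last factor has positive real part, so $M$ and $\Delta$ have the same zeros and winding numbers. We integrate $E'$ over both half-lines and then integrate by parts. Since $y(t-)-y(t+)=2\pi$,
\begin{equation}
M(t,v)=i\pi\ell''(t)-\frac12\int_\R\Big(i\ell'''y+a'(1-e^{iy})\Big)ds. \label{eq:M}
\end{equation}

\emph{Step 3. Estimates for large $v$.} Put $\varepsilon=e^{-v/2}$ and $\sigma=|t-s|$. By (\ref{eq:contract}),
\begin{equation}
|1-e^{iy}|\le|y|\le4\operatorname{artanh}e^{-\delta\sigma}, \label{eq:major}
\end{equation}
and the right-hand side is integrable. The function $m=e^{iy/2}$ satisfies $|m|\le1$ and $m'=R(m^2-1)/2$. Hence
\begin{equation}
e^{-\Im y(s)/2}\le\varepsilon+\sigma/\delta. \label{eq:high}
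\end{equation}
For $s<t$ the function $U=\Re y$ is convex and increases from $0$ to $\pi$. Again by (\ref{eq:contract}),
\[
\frac{\cos(U/2)}{\cosh(\Im y/2)}=\frac{1-|\zeta|^2}{1+|\zeta|^2}\ge\tanh\delta\sigma.
\]
Together with (\ref{eq:high}) this gives, for $\sigma\le1$,
\[
U''=2a\sin\frac U2\cos\frac U2\cosh\Im y\ge\frac{U\sigma}{C(\varepsilon+\sigma)^3}.
\]
For fixed $\sigma_0\in(0,1]$, Taylor's formula yields
\[
\pi\ge\int_{t-\sigma_0}^t(t-s)U''(s)\,ds\ge\frac{U(t-\sigma_0)}C\int_0^{\sigma_0}\frac{\sigma^2\,d\sigma}{(\varepsilon+\sigma)^3}.
\]
The last integral diverges as $\varepsilon\to0$, so $U(t-\sigma_0)\to0$. The same argument applies for $s>t$. By (\ref{eq:major}) we get $\int|\Re y|\,ds\to0$, and (\ref{eq:M}) gives
\begin{equation}
\Im M(t,v)\to\pi\ell''(t)\qquad\text{as }v\to\infty,\text{ uniformly in }t. \label{eq:limit}
\end{equation}

\emph{Step 4. The zeros of $\ell''$.} Near these zeros $t_j$ the limit (\ref{eq:limit}) gives no information, so we perturb $a$. Let $I_j=[t_j-\kappa,t_j+\kappa]$. Let $\chi$ be a smooth periodic function which is monotone on each $I_j$ and elsewhere equals the indicator of $\{\ell''>0\}$. Its mean $\langle\chi\rangle$ lies in $(0,1)$. For $\theta\in(0,1)$ define a periodic function $\tilde\ell$, with the same mean as $\ell$, by
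\[
\tilde\ell''=\ell''+\theta(\chi-\langle\chi\rangle).
\]
Then $\tilde a=e^{\tilde\ell}$ is $O(\theta)$-close to $a$ in $C^2$, uniformly in $\kappa$. In particular $\delta$ can be chosen independently of $\theta$ and $\kappa$. We fix $\theta$ and apply Steps 2 and 3 to $\tilde a$.

Let $t\in I_j$. By (\ref{eq:high}), the part of (\ref{eq:M}) which comes from $\theta\chi'$ on $I_j$ contributes to $\Re M$ a term of modulus at least $-\theta\log(\varepsilon+2\kappa/\delta)$. By (\ref{eq:major}), the rest of $\Re M$ is bounded uniformly in $\varepsilon$ and in small $\kappa$. So we can fix $\kappa$ such that $\Re M\ne0$ on all $I_j$, for all large $v$. On the closures of the $N$ complementary arcs $\tilde\ell''$ has no zeros. By (\ref{eq:limit}), $\Im M\ne0$ there for large $v$.

The loop $M(\cdot,v)$ thus consists of $2N$ arcs, each contained in an open half-plane bounded by a coordinate axis. Consecutive half-planes differ by a rotation through $\pm\pi/2$. The total change of the argument is therefore at most $N\pi$ in modulus. Since $\theta$ is arbitrarily small, Step 1 completes the proof.
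\end{proof}

\begin{corollary}
For all $\omega>0$ and $0<|\mu|<1$ the equation $y''=(1+\mu\cos\omega t)\sin y$ has exactly two primary orbits, and both are transversal.
\end{corollary}

\begin{proof}
Here $(\log a)''=-\mu\omega^2(\mu+\cos\omega t)/a^2$, so $N=2$.
\end{proof}

\section{Verification of assumptions}\label{sec:verif}

For parametric forcing of the pendulum the assumptions can be read off the equation. Theorem \ref{th:pendulum} applies to $y''=(1+\mu g(t/\varepsilon))\sin y$ for every non-constant recurrent Lipschitz $g$, every $\varepsilon>0$ and every $\mu\ne0$ with $\inf(1+\mu g)>0$. This includes the degenerate forcings discussed in \cite{BSM}.

For additive forcing we have to locate the saddle. Put
\[
\mathcal Kf(t)=\frac12\int_\R e^{-|t-s|}f(s)\,ds.
\]
This is the inverse of $1-d^2/dt^2$ on bounded functions. It has norm $1$, and it multiplies $\cos\omega t$ by $1/(1+\omega^2)$.

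\begin{corollary}
Let $f$ be recurrent and not constant.
\begin{enumerate}
\item[(a)] If $\|\mathcal Kf\|_\infty<2/(3\sqrt3)$, then $x''=x-x^3+f(t)$ has a saddle with a transversal homoclinic solution. In particular this holds for (\ref{eq:range}).
\item[(b)] If $f$ has mean zero and $\|\mathcal Kf\|_\infty\le\sin\frac14$, then $x''=\sin x+f(t)$ has a hyperbolic solution with $|x_0|\le\frac14$, which has a transversal homoclinic solution on the cylinder.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Choose $\kappa\in(0,1/\sqrt3)$ with $\kappa-\kappa^3\ge\|\mathcal Kf\|_\infty$. The map $x\mapsto\mathcal K(x^3-f)$ is a contraction of the ball $\|x\|_\infty\le\kappa$. Its fixed point is a solution with $Q\ge1-3\kappa^2>0$, so Theorem \ref{th:duffing} applies.

(b) The map $x\mapsto\mathcal K(x-\sin x-f)$ is a contraction of the ball $\|x\|_\infty\le\frac14$. Its fixed point $x_0$ is recurrent by uniqueness, as in Remark \ref{rem:unique}. The deviation $x-x_0$ solves (\ref{eq:pendulum}) with $a+ib=e^{ix_0}$. This function is not constant and satisfies P2 with $\lambda=1$. Also $b=x_0''-f$ has mean zero. So Theorem \ref{th:pendulum} applies.
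\end{proof}

For forcing of frequency $\omega$ these conditions allow amplitudes of order $\omega^2$. For the pendulum this is the singular regime, in which the Melnikov integral in general does not give the leading term of the splitting \cite{BFGS}.

\section{Example of application}\label{sec:example}

The planar rotation of a satellite on a Keplerian ellipse is described by the spin-orbit equation \cite{WPM}
\begin{equation}
\theta''+\frac{\lambda}{2\varrho(t)^3}\sin\big(2\theta-2\nu(t)\big)=0. \label{eq:spin}
\end{equation}
Here $t$ is the mean anomaly, $\nu$ is the true anomaly, and $\varrho$ is the distance in units of the semi-major axis. The constant $\lambda=3(I_2-I_1)/I_3$ is determined by the principal moments of inertia. For the Moon $\lambda\approx7\cdot10^{-4}$, and the eccentricity is $e\approx0.0549$.

\begin{theorem}
For all $0<e\le0.055$ and $0<\lambda\le0.002$, equation (\ref{eq:spin}) has a hyperbolic synchronous rotation with a transversal homoclinic orbit, $\theta$ being taken modulo $\pi$.
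\end{theorem}

\begin{proof}
Put $\psi=2(\nu-t)$. The function $X=2(\theta-t)+\pi$ satisfies
\[
X''=\lambda\varrho^{-3}\sin(X-\psi).
\]
We have $\varrho^{-3}\le0.945^{-3}<1.185$. By Schauder's theorem there is a solution $X_0$ on $[0,\pi]$ which vanishes at both ends, with $|X_0|\le1.185\,\lambda\pi^2/8<0.003$. Since $\varrho$ is even and $\psi$ is odd, it extends to an odd $2\pi$-periodic solution. The deviation $X-X_0$ solves (\ref{eq:pendulum}) with
\[
a+ib=\lambda\varrho^{-3}\exp\big(i(X_0-\psi)\big).
\]
This function is not constant, and $b=X_0''$ has mean zero.

It remains to check P2. In terms of the eccentric anomaly $u$,
\[
\varrho=1-e\cos u,\qquad\nu-t=e\sin u+2\arctan\frac{\beta\sin u}{1-\beta\cos u},\qquad\beta=\frac e{1+\sqrt{1-e^2}}<0.02753.
\]
Hence $|\varrho^{-3}-1|\le0.185|\cos u|$ and $|\psi|\le0.224|\sin u|$. Therefore
\[
|\varrho^{-3}\exp(-i\psi)-1|^2\le(\varrho^{-3}-1)^2+\varrho^{-3}\psi^2\le0.244^2.
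\]
It follows that $|a+ib-\lambda|\le(0.244+1.185\cdot0.003)\lambda<\lambda/4$, and Theorem \ref{th:pendulum} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara, \emph{Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results}, J. Differential Equations 253 (2012) 3304--3439.

\bibitem{BSM} I. Baldom\'a, T.M. Seara, R. Moreno, \emph{Splitting of separatrices for rapid degenerate perturbations of the classical pendulum}, arXiv:2302.07705.

\bibitem{BS} E. Bosetto, E. Serra, \emph{A variational approach to chaotic dynamics in periodically forced nonlinear oscillators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000) 673--709.

\bibitem{CZ1} M.J. Capi\'nski, P. Zgliczy\'nski, \emph{Beyond the Melnikov method: a computer assisted approach}, J. Differential Equations 262 (2017) 365--417.

\bibitem{CZ2} M.J. Capi\'nski, P. Zgliczy\'nski, \emph{Beyond the Melnikov method II: multidimensional setting}, arXiv:1803.01587.

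\bibitem{CR} R.C. Churchill, D.L. Rod, \emph{Pathology in dynamical systems III: analytic Hamiltonians}, J. Differential Equations 37 (1980) 23--38.

\bibitem{DGJS} A. Delshams, V. Gelfreich, \`A. Jorba, T.M. Seara, \emph{Exponentially small splitting of separatrices under fast quasiperiodic forcing}, Comm. Math. Phys. 189 (1997) 35--71.

\bibitem{DS} A. Delshams, T.M. Seara, \emph{An asymptotic expression for the splitting of separatrices of the rapidly forced pendulum}, Comm. Math. Phys. 150 (1992) 433--463.

\bibitem{GT} A. Goriely, M. Tabor, \emph{The singularity analysis for nearly integrable systems: homoclinic intersections and local multivaluedness}, Physica D 85 (1995) 93--125.

\bibitem{Hol} P. Holmes, \emph{A nonlinear oscillator with a strange attractor}, Philos. Trans. Roy. Soc. London Ser. A 292 (1979) 419--448.

\bibitem{HMS} P. Holmes, J. Marsden, J. Scheurle, \emph{Exponentially small splittings of separatrices with applications to KAM theory and degenerate bifurcations}, Contemp. Math. 81 (1988) 213--244.

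\bibitem{Joh} R.A. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986) 54--78.

\bibitem{Mel} V.K. Melnikov, \emph{On the stability of the center for time periodic perturbations}, Trans. Moscow Math. Soc. 12 (1963) 1--57.

\bibitem{MNT} P. Montecchiari, M. Nolasco, S. Terracini, \emph{A global condition for periodic Duffing-like equations}, Trans. Amer. Math. Soc. 351 (1999) 3713--3724.

\bibitem{Mos} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.

\bibitem{OSS} C. Oliv\'e, D. Sauzin, T.M. Seara, \emph{Resurgence in a Hamilton--Jacobi equation}, Ann. Inst. Fourier 53 (2003) 1185--1235.

\bibitem{PS} K.J. Palmer, D. Stoffer, \emph{Chaos in almost periodic systems}, Z. Angew. Math. Phys. 40 (1989) 592--602.

\bibitem{Rab} P.H. Rabinowitz, \emph{Homoclinic orbits for a class of Hamiltonian systems}, Proc. Roy. Soc. Edinburgh Sect. A 114 (1990) 33--38.

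\bibitem{Sau} D. Sauzin, \emph{A new method for measuring the splitting of invariant manifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001) 159--221.

\bibitem{Ush} S. Ushiki, \emph{Sur les liaisons-cols des syst\`emes dynamiques analytiques}, C. R. Acad. Sci. Paris 291 (1980) 447--449.

\bibitem{WPM} J. Wisdom, S.J. Peale, F. Mignard, \emph{The chaotic rotation of Hyperion}, Icarus 58 (1984) 137--152.

\bibitem{Zig} S.L. Ziglin, \emph{Self-intersection of the complex separatrices and the nonexistence of the integrals in the Hamiltonian systems with one-and-half degrees of freedom}, J. Appl. Math. Mech. 45 (1981) 411--413.

\end{thebibliography}
\end{document}
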